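\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ts}{\underline{t}_{\Sigma}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Logarithmic Interpretation of Multiple Zeta Values]{A Short Proof of the Logarithmic Interpretation of Multiple Zeta Values in Tate Algebras}
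\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gezmi\c{s} proved that each of Pellarin's multiple zeta values is, up to an explicit factor, a coordinate of a logarithm of a special point on a uniformizable Anderson module over a Tate algebra. We give a short proof from first principles. It rests on Newton interpolation, a geometric series for the logarithm, and repeated division by $\theta$. Along the way we prove the formula for twisted power sums on which the theorem depends, and the expansion of these zeta values in multiple polylogarithms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and let $A_{+,d}$ be the set of monic polynomials of degree $d$ in $A$. Write $K^{\mathrm{perf}}$ for the perfect closure of $K$, and $\CC_\infty$ for the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$.

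Anderson and Thakur \cite{AT} found the Carlitz zeta value at $s$, multiplied by an element of $A$, as the last coordinate of a logarithm on the $s$-th tensor power of the Carlitz module. For the multiple zeta values of Thakur \cite[\S5.10]{Tha}, Chang \cite{Cha} obtained an expansion in multiple polylogarithms, and Chang and Mishiba \cite{CM} used it to give a logarithmic interpretation in every depth. Gezmi\c{s} \cite{Gez} extended both results to the deformations introduced by Pellarin \cite{Pel}. Our purpose is to give a simpler proof of these extensions.

\subsection{Tate algebras}
Fix a composition array
\[
\cC=\binom{U_1,\dots,U_r}{s_1,\dots,s_r},
\]
consisting of positive integers $s_j$ and finite sets $U_j$ of positive integers. The sets may be empty and may overlap. The weight of $\cC$ is $w=s_1+\dots+s_r$. Put $\Sigma=\bigcup_j U_j$, and let $\TT$ be the Tate algebra over $\CC_\infty$ in the variables $\ts=(t_\nu)_{\nu\in\Sigma}$, with its multiplicative Gauss norm $\norm{\cdot}$. The norm of a matrix is the largest norm of an entry. The automorphism $\tau$ of $\TT$ fixes the variables and raises coefficients to the $q$-th power; we write $f^{(i)}=\tau^i(f)$. The subring
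\[
R=K^{\mathrm{perf}}(\ts)\cap\TT
\]
is stable under $\tau$ and $\tau^{-1}$.

For $U\subset\Sigma$ and $s\geq1$, the twisted power sums and Pellarin's multiple zeta value are
\[
S_d(U,s)=\sum_{a\in A_{+,d}}\frac{\prod_{\nu\in U}a(t_\nu)}{a^s},\qquad
\zeta_C(\cC)=\sum_{i_1>\dots>i_r\geq0}\ \prod_{j=1}^r S_{i_j}(U_j,s_j).
\]
With $t$ a further variable, put
\[
b_i(t)=\prod_{k=0}^{i-1}(t-\theta^{q^k}),\qquad b_i(U)=\prod_{\nu\in U}b_i(t_\nu),\qquad \ell_i=\prod_{k=1}^{i}(\theta-\theta^{q^k}).
\]
Counting degrees in $\theta$ gives
\begin{equation}\label{E:norm}
\norm{b_i(U)/\ell_i^s}=\rho(U,s)^{1-q^i},\qquad\text{where }\rho(U,s)=q^{(sq-|U|)/(q-1)}.
\end{equation}
Hence, for $u_j\in\TT$ with $\norm{u_j}<\rho(U_j,s_j)$, the multiple polylogarithm
\[
\Li_{\cC}(u_1,\dots,u_r)=\sum_{i_1>\dots>i_r\geq0}\ \prod_{j=1}^r\frac{b_{i_j}(U_j)\,u_j^{(i_j)}}{\ell_{i_j}^{s_j}}
\]
converges in $\TT$. Choose any integers $e_j\geq1$ with $q^{e_j}\geq s_j$, and set
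\[
\gamma_j=\ell_{e_j-1}^{\,q^{e_j}-s_j}\,b_{e_j}(U_j),\qquad \Gamma_{\cC}=\gamma_1\cdots\gamma_r\in A[\ts].
\]

\begin{theorem}[{Gezmi\c{s} \cite[\S1.2]{Gez}}]\label{T:poly}
There are explicit finite sets $I_j=\{0,\dots,n_j\}$ and explicit elements $u_{j,m}\in R$, for $1\leq j\leq r$ and $m\in I_j$, such that $\norm{u_{j,m}}<\rho(U_j,s_j)$ and
\[
\Gamma_{\cC}\,\zeta_C(\cC)=\sum_{\bm\in I_1\times\dots\times I_r}\theta^{m_1+\dots+m_r}\Li_{\cC}(u_{1,m_1},\dots,u_{r,m_r}).
\]
\end{theorem}

\subsection{Anderson $A[\ts]$-modules}
We use twisted polynomials and power series in $\tau$, with $\tau f=f^{(1)}\tau$. As in \cite{Gez}, the Anderson $A[\ts]$-modules we consider are the $\FF_q[\ts]$-algebra homomorphisms $G\colon A[\ts]\to\Mat_k(\TT)[\tau]$ with
\begin{equation}\label{E:class}
G(\theta)=\partial+M\tau,\qquad \partial=\theta\Id_k+N,
\end{equation}
where $M\in\Mat_k(\TT)$ and $N\in\Mat_k(\FF_q)$ is nilpotent. The exponential of $G$ is the unique series $\exp_G\in\Mat_k(\TT)[[\tau]]$ with constant term $\Id_k$ such that $\exp_G\partial=G(\theta)\exp_G$. It defines a map $\TT^k\to\TT^k$ (see \S\ref{S:exp}), and $G$ is called uniformizable if this map is onto. The main theorem is the following.

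\begin{theorem}[{Gezmi\c{s} \cite[\S4.5]{Gez}}]\label{T:main}
Let $c\in K^\times$. There are a uniformizable Anderson $A[\ts]$-module $G_{\cC}$ of the form \eqref{E:class} with $M\in\Mat_k(R)$, a point $v_{\cC}\in R^k$ and a vector $Z_{\cC}\in\TT^k$, all explicit, such that
\begin{itemize}
\item[(i)] the $w$-th coordinate of $Z_{\cC}$ is $c\,\Gamma_{\cC}\,\zeta_C(\cC)$;
\item[(ii)] $\exp_{G_{\cC}}(Z_{\cC})=v_{\cC}$.
\end{itemize}
\end{theorem}

The factor in \cite{Gez} has a Carlitz factorial $\Gamma_{s_j}\in A\setminus\{0\}$ in place of $\gamma_j$ whenever $U_j=\emptyset$. So the statement given there is the case $c=\prod_{U_j=\emptyset}\Gamma_{s_j}/\gamma_j$. See also Remark~\ref{R:AT}.

\begin{remark}
The proof in \cite{Gez} obtains the required power sum formula, due to Demeslay \cite{Dem}, from log-algebraicity theorems of Angl\`es, Pellarin and Tavares Ribeiro \cite{APT18}. It then shows that certain deformation series are entire, passes to star polylogarithms, computes and bounds logarithm coefficients by recursion, and develops rigid analytic triviality over $\TT$ to obtain uniformizability. For $\Sigma=\emptyset$, Chang, Green and Mishiba \cite{CGM} identified the coordinates of the logarithm with Taylor coefficients, and Green and Ngo Dac \cite{GND} gave a more direct construction by means of dual $t$-motives and Stark units. The latter is the closest earlier work.

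The proof below needs no log-algebraicity theorem, analytic continuation, star polylogarithms, motives or rigid analytic trivializations. The references are for attribution only: no result from them is used in proving Theorems~\ref{T:poly} and~\ref{T:main}.
\end{remark}

\begin{remark}
Several ideas are borrowed. The reduction of products of Carlitz polynomials in Lemma~\ref{L:sums} is that of the Universal Relations Lemma of Pellarin and Perkins \cite{PP}, who combine it with interpolation to study harmonic sums; see also \cite{Pap}. Here one induction also controls the denominators and shows that only finitely many terms survive. The passage from exponent $1$ to exponent $s$ is from \cite{APT18}, the norm bound is argued as in \cite[\S2.2]{Gez}, and \S\ref{S:poly} follows \cite{Cha}.

Proposition~\ref{P:log} is a version of the formula for the logarithm in terms of the inverse Frobenius found in \cite{ANT, GND}; we verify it by one matrix identity. Choosing the module so that strict inequalities appear in its logarithm is the idea of \cite{GND}, and letting several modules share their first block is the idea behind the fiber coproducts of \cite{CM}. Untwisting by the Anderson--Thakur function is used in \cite[\S6]{APT16}.
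\end{remark}

\subsection{Outline of the Paper}
In \S2 we compute the power sums and deduce Theorem~\ref{T:poly}. In \S3 we attach an Anderson module to a square matrix $B$, find its logarithm, and prove that it is uniformizable for suitable triangular $B$. In \S4 we choose $B$ and prove Theorem~\ref{T:main}.

\section{Multiple Polylogarithms}

\subsection{Preliminaries}
Extend $\tau$ to $\TT[t]$ by fixing $t$. In an expression $Q^{(i)}(\theta)$, we twist first and then put $t=\theta$. Let $L_i=b_i(t)^{(1)}$, so that $L_i(\theta)=\ell_i$. Then
\begin{equation}\label{E:cocycle}
b_{i+k}=b_i\,b_k^{(i)},\qquad L_{i+k}=L_i\,L_k^{(i)}.
\end{equation}
The Carlitz polynomials $E_i\in K[x]$ are defined by
\begin{equation}\label{E:rec}
E_0=x,\qquad E_i^q=E_i+(\theta^{q^{i+1}}-\theta)E_{i+1}.
\end{equation}
By induction, $E_i$ has degree $q^i$, vanishes at $0$, and has derivative $1/\ell_i$.

Let $a\in A_{+,d}$. Taking the $q$-th power of a divided difference of $a(t)$ replaces its nodes by their $q$-th powers. Thus \eqref{E:rec} is the usual recursion for divided differences, and $E_i(a)$ is the divided difference of $a(t)$ at $\theta,\theta^q,\dots,\theta^{q^i}$. Newton's interpolation formula reads
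\begin{equation}\label{E:newton}
a(t)=\sum_{i=0}^d E_i(a)\,b_i(t),\qquad E_d(a)=1.
\end{equation}
In particular, the roots of $E_d-1$ are the $q^d$ elements of $A_{+,d}$. For $F\in K[x]$ of degree less than $q^d$, partial fractions give $F/(E_d-1)=\ell_d\sum_a F(a)/(x-a)$. At $x=0$ this becomes
\begin{equation}\label{E:lagrange}
\ell_d\sum_{a\in A_{+,d}}\frac{F(a)}{a}=F(0).
\end{equation}

\subsection{Power Sums}
Let $\bj=(j_1,\dots,j_n)$ be a tuple of non-negative integers. Write $h(\bj)$ for its largest entry, or $0$ if $n=0$. For $d\geq h(\bj)$ put
\[
T_d(\bj)=\sum_{a\in A_{+,d}}\frac{E_{d-j_1}(a)\cdots E_{d-j_n}(a)}{a}.
\]

\begin{lemma}\label{L:sums}
Let $h=h(\bj)$. There is a polynomial $P_{\bj}\in A[t]$, equal to $0$ if $h>n$, such that
\[
\ell_i\,T_{i+h}(\bj)=P_{\bj}^{(i)}(\theta)\qquad\text{for all }i\geq0.
\]
\end{lemma}

\begin{proof}
We use induction on $n$ and write $d=i+h$. Suppose first that each positive integer occurs fewer than $q$ times in $\bj$. Then $F=\prod_{j_\nu>0}E_{d-j_\nu}$ has degree less than $q^d$. Since $E_d(a)=1$, \eqref{E:lagrange} shows that we may take $P_{\bj}=1$ if $h=0$, and $P_{\bj}=0$ if $h>0$.

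Otherwise some $j>0$ occurs at least $q$ times. Replace $q$ copies of $j$ by a single $j$ to obtain $\bj'$, and by a single $j-1$ to obtain $\bj''$. By \eqref{E:rec},
\[
T_d(\bj)=T_d(\bj')+(\theta^{q^{d-j+1}}-\theta)\,T_d(\bj'').
\]
We have $h(\bj')=h$. If $h(\bj'')=h$ as well, take
\[
P_{\bj}=P_{\bj'}+(\theta^{q^{h-j+1}}-t)P_{\bj''}.
\]
If not, then $j=h$ and $h(\bj'')=h-1$. Since $\ell_i(\theta^{q^{i+1}}-\theta)=-\ell_{i+1}$, the induction hypothesis for $\bj''$ at $i+1$ allows us to take
\[
P_{\bj}=P_{\bj'}-P_{\bj''}^{(1)}.
\]
Finally, $\bj'$ and $\bj''$ have at most $n-1$ entries, and their largest entries are at least $h-1$. So if $h>n$, then $P_{\bj'}=P_{\bj''}=0$ and $P_{\bj}=0$.
\end{proof}

\begin{proposition}[cf.\ \cite{Dem}]\label{P:sums}
Let $U\subset\Sigma$, let $s,e\geq1$ with $q^e\geq s$, and put $\gamma=\ell_{e-1}^{\,q^e-s}b_e(U)$. The polynomial $Q=\sum_m u_mt^m\in R[t]$ defined in \eqref{E:Q} below satisfies
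\begin{equation}\label{E:interp}
\gamma\,S_d(U,s)=\frac{b_d(U)}{\ell_d^s}\,Q^{(d)}(\theta)\qquad\text{for all }d\geq0,
\end{equation}
and $\norm{u_m}<\rho(U,s)$ for all $m$.
\end{proposition}

\begin{proof}
For $g\in R[t]$ write $\langle g\rangle_d=b_d(U)\ell_d^{-s}g^{(d)}(\theta)$. Since $b_1(U)$ is a unit of $R$, we can define an operator on $R[t]$ by
\[
\sigma g=(t-\theta)^s\bigl(g/b_1(U)\bigr)^{(-1)}.
\]
It acts as a shift: $\langle\sigma g\rangle_0=0$, and $\langle\sigma g\rangle_d=\langle g\rangle_{d-1}$ for $d\geq1$.

Apply $\tau^e$ to \eqref{E:newton}. Multiply the result by $b_e(t)$ and put $t=t_\nu$, or multiply it by $L_{e-1}$ and put $t=\theta$. By \eqref{E:cocycle}, we obtain
\[
b_e(t_\nu)\,a(t_\nu)=\sum_{j=0}^d E_{d-j}(a)^{q^e}b_{d-j+e}(t_\nu),\qquad
\ell_{e-1}\,a=\sum_{j=0}^d E_{d-j}(a)^{q^e}\ell_{d-j+e-1}.
\]
Let $V$ be a set of $q^e-s$ further indices, and put $W=U\sqcup V$. Multiply together the first identity for each $\nu\in U$ and one copy of the second for each $\nu\in V$. Dividing by $a^{q^e}$ and summing over $a\in A_{+,d}$ gives
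\begin{equation}\label{E:expand}
\gamma\,S_d(U,s)=\sum_{\bj\in\{0,\dots,d\}^W}T_d(\bj)^{q^e}\prod_{\nu\in U}b_{d-j_\nu+e}(t_\nu)\prod_{\nu\in V}\ell_{d-j_\nu+e-1}.
\end{equation}
For a tuple $\bj$ indexed by $W$, with $h=h(\bj)$, put
\[
g_{\bj}=P_{\bj}^{\,q^e}\prod_{\nu\in U}b_{h-j_\nu+e}(t_\nu)\prod_{\nu\in V}L_{h-j_\nu+e-1}\in R[t].
\]
By Lemma~\ref{L:sums} and \eqref{E:cocycle}, both with $i=d-h$, the term of \eqref{E:expand} indexed by $\bj$ is
\[
\ell_i^{-q^e}\,b_i(U)\,\ell_i^{|V|}\,g_{\bj}^{(i)}(\theta)=\langle g_{\bj}\rangle_{d-h}=\langle\sigma^hg_{\bj}\rangle_d.
\]
Moreover $\langle\sigma^hg_{\bj}\rangle_d=0$ if $h>d$, and $g_{\bj}=0$ if $h>|W|$. Therefore \eqref{E:interp} holds with
\begin{equation}\label{E:Q}
Q=\sum_{\bj\in\{0,\dots,|W|\}^W}\sigma^{h(\bj)}g_{\bj}.
\end{equation}

The bound follows from \eqref{E:interp} alone. Put $\rho=\rho(U,s)$. As $S_0(U,s)=1$, we have $Q\neq0$; let $m$ be the largest index for which $\norm{u_m}$ is maximal. For large $d$, the term $u_m^{(d)}\theta^m$ has larger norm than every other term of $Q^{(d)}(\theta)$. So \eqref{E:norm} gives $\norm{\gamma S_d(U,s)}\geq\rho\,(\norm{u_m}/\rho)^{q^d}$. Since $\norm{S_d(U,s)}\leq q^{-ds}\to0$, we must have $\norm{u_m}<\rho$.
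\end{proof}

\subsection{Proof of Theorem \ref{T:poly}}\label{S:poly}
Let $Q_j=\sum_{m\in I_j}u_{j,m}t^m$, with $I_j=\{0,\dots,\deg_tQ_j\}$, be the polynomial of Proposition~\ref{P:sums} for $(U_j,s_j,e_j)$. Then
\[
\gamma_j\,S_{i_j}(U_j,s_j)=\sum_{m\in I_j}\theta^m\,\frac{b_{i_j}(U_j)\,u_{j,m}^{(i_j)}}{\ell_{i_j}^{s_j}}.
\]
Take the product over $j$ and sum over $i_1>\dots>i_r\geq0$. Each of the finitely many resulting polylogarithms converges, because $\norm{u_{j,m}}<\rho(U_j,s_j)$. \qed

\section{Anderson Modules over Tate Algebras}

\subsection{The Exponential Function}\label{S:exp}
We recall the standard construction. Let $G$ be as in \eqref{E:class}. For $i\geq1$, consider the operator
\begin{equation}\label{E:sylv}
Y\longmapsto Y\partial^{(i)}-\partial Y=(\theta^{q^i}-\theta)Y+(YN-NY)
\end{equation}
on $\Mat_k(\TT)$. The map $Y\mapsto YN-NY$ is nilpotent and does not increase norms. Hence \eqref{E:sylv} is bijective and multiplies norms by $q^{q^i}$. The equation defining $\exp_G=\sum\beta_i\tau^i$ says that
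\begin{equation}\label{E:beta}
\beta_0=\Id_k,\qquad \beta_i\partial^{(i)}-\partial\beta_i=M\beta_{i-1}^{(1)}\quad(i\geq1).
\end{equation}
It therefore has a unique solution, and $\norm{\beta_i}\leq q^{-q^i}\norm{M}\norm{\beta_{i-1}}^q$. It follows that $\norm{\beta_i}^{1/q^i}\leq q^{-i}\max(1,\norm{M})\to0$, so $\exp_G$ converges on all of $\TT^k$.

For $c\in\TT^\times$, the conjugate $cGc^{-1}$ has the form \eqref{E:class} with $(c/c^{(1)})M$ in place of $M$. By uniqueness,
\begin{equation}\label{E:conj}
\exp_{cGc^{-1}}(cz)=c\exp_G(z).
\end{equation}
In particular, conjugation preserves uniformizability.

\subsection{The Logarithm Function}\label{S:log}
Fix positive integers $d_1,\dots,d_n$ with sum $k$, and a matrix $B\in\Mat_n(\TT)$. Divide each $x\in\TT^k$ into consecutive blocks $(x_{\nu,1},\dots,x_{\nu,d_\nu})$, $1\leq\nu\leq n$. Let $\kappa\colon\TT^k\to\TT^n$ read off the first coordinate of each block, and let $\iota\colon\TT^n\to\TT^k$ be the inclusion as the last coordinates of the blocks. Both are matrices over $\FF_q$. Define a module $G_B$ of the form \eqref{E:class} by
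\[
G_B(\theta)=\partial+\iota B\kappa\,\tau,\qquad(\partial x)_{\nu,i}=\theta x_{\nu,i}+x_{\nu,i+1},
\]
where $x_{\nu,d_\nu+1}=0$. For $n=1$ and $B=1$, this is a tensor power of the Carlitz module.

Let $\cO$ be the ring obtained from $\TT[t]$ by inverting $t-\theta^{q^i}$ for all $i\geq1$. It is stable under $\tau$. Each $f\in\cO$ has an expansion in $\TT[[t-\theta]]$, and we let $\norm{f}'$ be the supremum of the norms of its coefficients. This norm is submultiplicative, and
\begin{equation}\label{E:taylor}
\norm{(t-\theta^{q^i})^{\pm1}}'=q^{\pm q^i}\quad(i\geq1),\qquad\text{so}\qquad\norm{1/L_i}'\leq|1/\ell_i|.
\end{equation}
Define a $\TT$-linear map $\pi\colon\cO^n\to\TT^k$ by letting $(\pi f)_{\nu,i}$ be the coefficient of $(t-\theta)^{d_\nu-i}$ in $f_\nu$. Finally, put
\[
D=\operatorname{diag}\bigl((t-\theta)^{d_1},\dots,(t-\theta)^{d_n}\bigr),\qquad
\Phi=B\,(D^{(1)})^{-1}\tau\in\Mat_n(\cO)[\tau].
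\]

\begin{proposition}\label{P:log}
Let $f\in\TT[t]^n$ with $\deg_tf_\nu<d_\nu$ for all $\nu$. If $\norm{\Phi^i(f)}'\to0$, then
\[
\exp_{G_B}\Bigl(\sum_{i\geq0}\pi\bigl(\Phi^i(f)\bigr)\Bigr)=\pi f.
\]
\end{proposition}

\begin{proof}
Write $G=G_B$. Let $X$ be the $n\times k$ matrix with $(Xx)_\nu=\sum_ix_{\nu,i}(t-\theta)^{d_\nu-i}$. Directly from the definitions,
\[
X\iota=\Id_n,\quad tX=X\partial+D\kappa,\quad \pi(Xx)=x,\quad\pi(tg)=\partial\,\pi g,\quad\pi(Dg)=0
\]
for $x\in\TT^k$ and $g\in\cO^n$. Since $\Phi D=B\tau$, the first two relations give
\[
X\,G(\theta)=tX-(1-\Phi)D\kappa.
\]
Multiply on the left by the formal series $\sum_i\Phi^i$, which commutes with $t$. We find that $\Lambda=\sum_i\Phi^iX\in\Mat_{n\times k}(\cO)[[\tau]]$ satisfies $\Lambda G(\theta)=t\Lambda-D\kappa$.

Now apply $\pi$ to every column of every coefficient. As $\pi$ is $\TT$-linear, this commutes with right multiplication by $G(\theta)$. So the resulting series $\lambda=\pi(\Lambda)=\sum\lambda_i\tau^i$ satisfies
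\[
\lambda_0=\Id_k,\qquad\lambda\,G(\theta)=\partial\lambda.
\]
Thus $\lambda\exp_G$ commutes with $\partial$, and the injectivity of \eqref{E:sylv} forces $\lambda\exp_G=\Id_k$. The series $\exp_G$ is invertible, so $\exp_G\lambda=\Id_k$ as well.

Put $x=\pi f$. Then $f=Xx$, so $y_i=\pi(\Phi^i(f))$ equals $\lambda_ix^{(i)}$. Since $y_i\to0$ and $\norm{\beta_j}^{1/q^j}\to0$, the terms $\beta_jy_i^{(j)}$ tend to $0$ as $i+j\to\infty$. We may therefore group them according to $i+j$, and
\[
\exp_G\Bigl(\sum_iy_i\Bigr)=\sum_{i,j}\beta_j\lambda_i^{(j)}x^{(i+j)}=x.\qedhere
\]
\end{proof}

\subsection{Uniformizability}

\begin{proposition}\label{P:unif}
Suppose that $B$ is upper triangular and that each diagonal entry has the form $\omega^{(1)}/\omega$ with $\omega\in\TT^\times$. Then $G_B$ is uniformizable.
\end{proposition}

\begin{proof}
The matrix $\partial$ is block diagonal and $\iota B\kappa$ is block upper triangular. By \eqref{E:beta}, $\exp_{G_B}$ is block upper triangular, and its diagonal blocks are the exponentials of the modules $G_{B_{\nu\nu}}$. By back substitution, it suffices to treat $n=1$. Conjugating by $\omega$, we may also assume that $B=1$. Write $G=G_B$ and $d=d_1$, and for $x\in\TT^d$ put
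\[
\norm{x}_*=\max_i q^{d-i}\norm{x_i}.
\]

For $f=\sum_ix_i(t-\theta)^{d-i}$ we have $\Phi^j(f)=f^{(j)}/L_j^d$, so $\norm{\Phi^j(f)}'\leq\norm{x}_*^{q^j}$ by \eqref{E:taylor}. By Proposition~\ref{P:log}, the image of $\exp_G$ contains every $x$ with $\norm{x}_*<1$. The image is also stable under $G(\theta)$. So it is enough to show that every $x$ equals $G(\theta)y$ for some $y$ with $\norm{y}_*\leq\norm{x}_*/q$.

The equation $G(\theta)y=x$ is equivalent to
\[
y_{i+1}=x_i-\theta y_i\quad(1\leq i<d),\qquad y_1^{(1)}-(-\theta)^dy_1=u,
\]
where $u=\sum_i(-\theta)^{d-i}x_i$ has norm at most $\norm{x}_*$. For $\eta\in\CC_\infty$, the equation $z^q-(-\theta)^dz=\eta$ has a root with $|z|\leq q^{-d}|\eta|$. Indeed, if $\eta\neq0$, the reciprocals of its roots add up to $-(-\theta)^d/\eta$. Choosing such a root for each coefficient $\eta$ of $u$ gives a solution $y_1\in\TT$ with $\norm{y_1}\leq q^{-d}\norm{x}_*$. The remaining equations then give $\norm{y_i}\leq q^{i-d-1}\norm{x}_*$ by induction on $i$, as required.
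\end{proof}

\section{The Anderson $A[\ts]$-Module $G_{\cC}$}

\subsection{The Construction}
Keep the sets $I_j$ and the elements $u_{j,m}$ of Theorem~\ref{T:poly}, and put
\[
w_j=s_1+\dots+s_j,\qquad\alpha_j=b_1(U_1)\cdots b_1(U_j).
\]
We apply \S\ref{S:log} with one block for each tuple
\[
\nu=(m_{j+1},\dots,m_r)\in I_{j+1}\times\dots\times I_r,\qquad1\leq j\leq r,
\]
listing shorter tuples first. Let $\varepsilon_\nu$ be the corresponding standard basis vectors of $\TT^n$, and let $\nu'$ be $\nu$ with its first entry deleted. Set
\begin{equation}\label{E:B}
d_\nu=w_j,\qquad B\varepsilon_\nu=\alpha_j\,(\varepsilon_\nu+u_{j+1,m_{j+1}}\,\varepsilon_{\nu'}),
\end{equation}
omitting the second term when $j=r$. The first block belongs to the empty tuple and has size $w$. Hence
\begin{equation}\label{E:w}
(\pi f)_w=f_{\emptyset}(\theta),\qquad(\partial x)_w=\theta x_w,
\end{equation}
where the subscript $w$ denotes the $w$-th coordinate in $\TT^k$.

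The matrix $B$ is upper triangular, with entries in $R$. Its diagonal entries are products of factors $t_i-\theta$. The Anderson--Thakur function
\[
\omega_i=(-\theta)^{1/(q-1)}\prod_{l\geq0}\bigl(1-t_i/\theta^{q^l}\bigr)^{-1}\in\TT^\times
\]
satisfies $\omega_i^{(1)}/\omega_i=t_i-\theta$. So $G_B$ is uniformizable by Proposition~\ref{P:unif}.

\subsection{Proof of Theorem \ref{T:main}}
By \eqref{E:conj} we may assume that $c=1$. We take $G_{\cC}=G_B$.

Fix $\bm\in I_1\times\dots\times I_r$. Abbreviate $u_j=u_{j,m_j}$ and $\varepsilon_j=\varepsilon_{(m_{j+1},\dots,m_r)}$, and put
\[
p_j(i)=b_i(U_j)\,u_j^{(i)}/L_i^{s_j}\in\cO.
\]
Then $p_j(0)=u_j$, and $p_j(i+1)=b_1(U_j)\,p_j(i)^{(1)}/(t-\theta^q)^{s_j}$ by \eqref{E:cocycle}. So \eqref{E:B} gives
\[
\Phi\bigl(p_1(i_1)\cdots p_j(i_j)\,\varepsilon_j\bigr)=p_1(i_1+1)\cdots p_j(i_j+1)\,\bigl(\varepsilon_j+p_{j+1}(0)\,\varepsilon_{j+1}\bigr),
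\]
again without the last term when $j=r$. In other words, $\Phi$ raises all the indices by one and then either appends the index $0$ or does not. Every strictly decreasing sequence of non-negative integers beginning with $i+1$ arises in this way, exactly once, from one beginning with $i$. By induction on $i$,
\begin{equation}\label{E:paths}
\Phi^i(u_1\varepsilon_1)=\sum_{j=1}^r\ \sum_{i=i_1>\dots>i_j\geq0}p_1(i_1)\cdots p_j(i_j)\,\varepsilon_j.
\end{equation}

Put $\rho_j=\rho(U_j,s_j)$. By \eqref{E:norm} and \eqref{E:taylor}, $\norm{p_j(i)}'\leq\rho_j(\norm{u_j}/\rho_j)^{q^i}$. So the factor $p_1(i)$ in \eqref{E:paths} tends to $0$, and the other factors are bounded. Proposition~\ref{P:log} now shows that $\exp_{G_{\cC}}(Z_{\bm})=v_{\bm}$, where
\[
Z_{\bm}=\sum_{i\geq0}\pi\bigl(\Phi^i(u_1\varepsilon_1)\bigr)\in\TT^k,\qquad v_{\bm}=\iota(u_1\varepsilon_1)\in R^k.
\]
Since $\varepsilon_r=\varepsilon_\emptyset$, \eqref{E:w} and \eqref{E:paths} show that the $w$-th coordinate of $Z_{\bm}$ is $\Li_{\cC}(u_1,\dots,u_r)$.

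Finally, set
\[
Z_{\cC}=\sum_{\bm}\partial^{\,m_1+\dots+m_r}Z_{\bm},\qquad
v_{\cC}=\sum_{\bm}G_{\cC}(\theta)^{m_1+\dots+m_r}v_{\bm}\in R^k.
\]
Part (i) follows from \eqref{E:w} and Theorem~\ref{T:poly}. Part (ii) follows from $\exp_{G_{\cC}}\partial=G_{\cC}(\theta)\exp_{G_{\cC}}$. \qed

\begin{remark}\label{R:AT}
The only property of $\gamma_j\neq0$ and $Q_j\in R[t]$ that we used is \eqref{E:interp}. For $U=\emptyset$, Anderson and Thakur \cite[\S3.7]{AT} proved \eqref{E:interp} with $\gamma$ the Carlitz factorial $\Gamma_s$ and with $Q\in A[t]$. Using their polynomials whenever $U_j=\emptyset$ gives Theorem~\ref{T:poly} too with exactly the factor of \cite{Gez}. For $\Sigma=\emptyset$, the module and the point are then defined over $A$, and we recover the logarithmic interpretation of \cite{CM}. The dimension $k=\sum_jw_j|I_{j+1}|\cdots|I_r|$ is in general larger than the dimension $\sum_jw_j$ obtained for $\Sigma=\emptyset$ in \cite{GND}.
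\end{remark}

\begin{example}
Let $\cC=\binom{\{1\},\,\emptyset}{1,\ \,1}$, $e_1=e_2=1$ and $\alpha=t_1-\theta$, so that $\Gamma_{\cC}=\alpha$. For $Q_1$ the tuples in \eqref{E:Q} have $q$ entries, and the only non-zero $P_{\bj}$ are $P_{(0,\dots,0)}=1$ and $P_{(1,\dots,1)}=-1$. Hence $Q_1=\alpha-\sigma\alpha=t_1-t$. Similarly $Q_2=1$. The construction gives
\[
G_{\cC}(\theta)=\begin{pmatrix}\theta&1&0\\ \alpha\tau&\theta&\alpha\tau\\0&0&\theta+\alpha\tau\end{pmatrix},\qquad
v_{\cC}=\bigl(t_1-G_{\cC}(\theta)\bigr)\begin{pmatrix}0\\0\\1\end{pmatrix}=\begin{pmatrix}0\\-\alpha\\0\end{pmatrix},
\]
and the second coordinate of $Z_{\cC}$ is $\alpha\,\zeta_C(\cC)$.
\end{example}

\end{document}
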